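\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}{Definition}

\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Fix}{\operatorname{Fix}}
\def\cP{{\mathcal P}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}
\def\EE{{\mathbb E}}
\def\ZZ{{\mathbb Z}}

\title[Entropy expansiveness of sectional hyperbolic flows]{A short proof of entropy expansiveness for sectional hyperbolic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pacifico, Yang and Yang proved that every sectional hyperbolic set of a $C^1$ flow is robustly entropy expansive. We give a short proof, valid in any dimension and with no assumption on the singularities. It runs Ruelle's counting argument backward in time inside an infinite Bowen ball, and needs neither fake foliations nor a local study of the singularities.
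\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In 1963 Lorenz~\cite{Lo63} observed numerically that the solutions of
\[
\dot x=10(y-x),\qquad \dot y=28x-y-xz,\qquad \dot z=xy-\tfrac83z
\]
settle on a chaotic attractor. Geometric models of this attractor were built in~\cite{ABS,GW79}, and Tucker~\cite{T99} later established its existence for the equations themselves. The attractor is not uniformly hyperbolic, because its regular orbits accumulate on a \emph{singularity}, that is, a zero of the vector field. The structure that it does have was identified in dimension three by Morales, Pacifico and Pujals~\cite{MPP99}, and extended to all dimensions in~\cite{LGW,MM}.

\begin{definition}
Let $\phi_t$ be the flow of a $C^1$ vector field on a closed manifold $M$. A compact invariant set $\Lambda$ is \emph{sectional hyperbolic} if it has a dominated splitting $E^s\oplus F^{cu}$ with $E^s$ uniformly contracted, and there are $C,\lambda>0$ such that
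\[
|\det D\phi_t|_P|\ge Ce^{\lambda t}
\]
for all $t>0$, all $x\in\Lambda$ and all two-dimensional subspaces $P\subset F^{cu}_x$.
\end{definition}

In dimension three, attractors of this kind are expansive~\cite{APPV}. For the purposes of entropy theory a weaker property, due to Bowen~\cite{B72}, is enough. It makes the metric entropy upper semi-continuous, so that continuous potentials have equilibrium states. When it holds robustly, the topological entropy is upper semi-continuous as well; see~\cite{LVY}.

\begin{definition}
The \emph{infinite Bowen ball} of a homeomorphism $g$ of $M$ is
\[
B_\infty(x,\delta)=\{y\in M: d(g^nx,g^ny)<\delta\text{ for all }n\in\ZZ\}.
\]
A flow with time-one map $g$ is \emph{$\delta$-entropy expansive} on a set if $h_{top}(g,B_\infty(x,\delta))=0$ for every $x$ in that set. The flow $\phi_t$ is \emph{robustly $\delta$-entropy expansive near $\Lambda$} if there are neighborhoods $U$ of $\Lambda$ and $\cU$ of $\phi_t$, the latter in the $C^1$ topology, such that each flow in $\cU$ is $\delta$-entropy expansive on its maximal invariant set in $U$.
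\end{definition}

We give a new proof of the following theorem of Pacifico, Yang and Yang.

\begin{main}\label{m.A}
Let $\Lambda$ be a sectional hyperbolic set of a $C^1$ flow $\phi_t$. Then $\phi_t$ is robustly $\delta$-entropy expansive near $\Lambda$ for some $\delta>0$.
\end{main}

This is \cite[Theorem A]{PYY}, where the singularities are assumed to be hyperbolic. Entropy expansiveness without that assumption is obtained in the appendix of~\cite{PYY} by a further argument. Our proof does not distinguish the two cases.

The proof in~\cite{PYY}, which has a precursor in~\cite{Y14}, shows that the Bowen ball of a typical point lies in an orbit segment, and then applies a criterion of Liao, Viana and Yang~\cite{LVY}. To do so it estimates holonomies away from the singularities, and combines two families of fake foliations to follow pairs of orbits past a singularity. We bound the entropy of the Bowen ball directly. None of these tools is needed, but we do not recover the description of typical Bowen balls. Finer expansivity properties have since been studied for multi-singular hyperbolic sets~\cite{PYY25,PYYZ}. Recently Liao, Tao, Tong and Yang~\cite{LTTY} gave another proof of the upper semi-continuity of the metric entropy on sectional hyperbolic sets, through partial entropies. They use the fact that the entropy is carried by $E^s$, which is also the reason behind our proof.

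Closest in method are the bounds on tail entropy for dominated splittings in~\cite{YC,BCF,CLY}. In particular, Yang and Cao~\cite{YC} prove asymptotic entropy expansiveness for a dominated splitting $E\oplus F$ when no invariant measure has a positive exponent along $E$ or a negative one along $F$. Cao, Liao and You~\cite{CLY} bound the tail entropy of a measure in terms of its exponents, up to an error that vanishes with the radius of the Bowen ball.

Two changes lead to Theorem~\ref{m.A}. First, we evaluate the derivative along the orbits that are being counted, and not along the center of the ball. The radius can then stay fixed while the error tends to zero. Second, a point that hardly moves contributes a bounded amount to the count, whatever the derivative does there. This disposes of the singularities, where $F^{cu}$ may have a negative exponent. The counting itself is classical. It combines Ruelle's proof of his inequality~\cite{Ru} with Misiurewicz's proof of the variational principle~\cite{Mi}, and can be viewed as an elementary instance of their fibered versions~\cite{BB,LW}.

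Section~\ref{s.prelim} recalls the standard facts that we use and determines the sign of the exponents along $F^{cu}$. In Section~\ref{s.expansive} we prove a criterion for diffeomorphisms, Theorem~\ref{m.B}, which implies Theorem~\ref{m.A}. The Appendix applies the same criterion under a weaker form of sectional expansion.

\section{Preliminaries}\label{s.prelim}

Throughout, $M$ is a closed Riemannian manifold of dimension $m$. When a diffeomorphism $g$ is understood, we write $y_n=g^n(y)$, and $\Fix(g)$ is its set of fixed points.

\subsection{Dominated splitting}\label{ss.dom}
Let $\Lambda$ be a compact invariant set of $f\in\Diff^1(M)$. A continuous invariant splitting $T_\Lambda M=E\oplus F$ is \emph{dominated} if, for some $n\ge1$, we have $\|Df^nu\|\le\frac12\|Df^nv\|$ for all $y\in\Lambda$ and all unit vectors $u\in E_y$, $v\in F_y$. A dominated splitting for a flow is one for its time-one map.

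Such splittings persist \cite[Appendix B.1]{BDV}: there are a compact neighborhood $V$ of $\Lambda$ and a $C^1$ neighborhood $\cV$ of $f$ such that, for $g\in\cV$, the set
\[
K_g=\bigcap_{n\in\ZZ}g^n(V)
\]
has a dominated splitting, which depends continuously on the pair $(g,y)$ and is the given one on $\{f\}\times\Lambda$. We denote it again by $E\oplus F$, and write $v=v^E+v^F$.

Suppose that $E$ is uniformly contracted on $\Lambda$. After shrinking $V$ and $\cV$, there are $Q\ge1$ and an integer $L\ge1$ such that, for all $g\in\cV$ and $y\in K_g$,
\begin{align}
&\|v^E\|,\ \|v^F\|\le Q\|v\| &&\text{for all } v\in T_yM,\label{e.Q}\\
&\|Dg^{-L}u\|\ge4\max\{1,\|Dg^{-L}v\|\} &&\text{for all unit } u\in E_y,\ v\in F_y.\label{e.L}
\end{align}
Indeed, for suitable $Q$ and $L$ these inequalities hold with room to spare on $\{f\}\times\Lambda$, hence also nearby.

\subsection{Entropy of continuous maps}\label{ss.entropy}
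A set is \emph{$(n,\varepsilon)$-separated} for $g$ if any two distinct points $y,z$ of it satisfy $d(y_i,z_i)\ge\varepsilon$ for some $0\le i<n$. If $s_n(B,\varepsilon)$ is the largest size of such a subset of $B\subset M$, then
\[
h_{top}(g,B)=\lim_{\varepsilon\to0}\limsup_{n\to\infty}\frac1n\log s_n(B,\varepsilon).
\]
Spanning sets give the same number \cite[Section 7.2]{W}.

We use the Shannon entropy of random variables with finitely many values \cite[Chapter 4]{W}. Recall that $H(\xi,\eta)=H(\eta)+H(\xi\mid\eta)$ and that conditioning does not increase entropy. Moreover, if $\xi$ takes $q(b)$ values on the event $\eta=b$, then
\begin{equation}\label{e.shannon}
H(\xi\mid\eta)\le\EE\log q(\eta).
\end{equation}

For $0<r<1$, fix a maximal subset of $M$ whose points are at mutual distance at least $r/2$. Assigning each point of $M$ to a nearest point of this subset gives a finite partition $\cP_r$ with atoms of diameter at most $r$. There is $C_0\ge1$, depending only on $M$, such that for every $t\ge1$,
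\begin{equation}\label{e.partition}
\text{a closed ball of radius $tr$ meets at most $C_0t^m$ atoms of $\cP_r$.}
\end{equation}
To see this, compare volumes: the open balls of radius $r/4$ about the centers of those atoms are disjoint and lie in a ball of radius $2tr$.

\subsection{Ergodic theory for flows}
We keep the setting of Section~\ref{ss.dom}, with $E$ uniformly contracted. For $g\in\cV$ and $N\ge1$, define a continuous function on $K_g$ by
\[
a_N(y)=1+\|Dg^{-N}|_{F_y}\|.
\]
Let $\nu$ be a $g$-invariant probability on $K_g$. By the Oseledets theorem~\cite{Os}, for $\nu$-almost every $y$ the space $F_y$ has a basis $(v_i)$ for which the Lyapunov exponents $\chi_i=\lim_{n\to\pm\infty}\frac1n\log\|Dg^nv_i\|$ exist. Then $\|Dg^{-N}v_i\|=e^{-N\chi_i+o(N)}$, and so
\begin{equation}\label{e.oseledets}
\frac1N\log a_N(y)\to0\quad\text{if all the $\chi_i$ are non-negative.}
\end{equation}

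\begin{definition}
A compact $g$-invariant set $K\subset K_g$ has \emph{property $(*)$} if, for every $g$-invariant probability $\nu$ on $K$, the exponents along $F$ are non-negative at $\nu$-almost every point of $K\setminus\Fix(g)$.
\end{definition}

The flow and the sectional expansion enter the proof only through the next lemma.

\begin{lemma}\label{l.exponents}
Let $g\in\cV$ be the time-one map of a $C^1$ vector field $Y$. Suppose that, for some integer $T\ge1$, we have $|\det Dg^T|_P|\ge2$ for all $y\in K_g$ and all planes $P\subset F_y$. Then $K_g$ has property $(*)$.
\end{lemma}

\begin{proof}
Since $Dg^nY(y)=Y(y_n)$, the component $Y^E$ is an invariant and bounded section of $E$. By~\eqref{e.L} it vanishes, so $Y(y)\in F_y$ on $K_g$.

By Poincar\'e recurrence it suffices to consider a recurrent point $y\notin\Fix(g)$. Note that $Y(y)\neq0$. Let $0\ne v\in F_y$. If $v=cY(y)$, then $\|Dg^nv\|=|c|\,\|Y(y_n)\|$ does not tend to zero as $n\to+\infty$, by recurrence. Otherwise $v$ and $Y(y)$ span a parallelogram in $F_y$ of area $A>0$, and
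\[
\|Dg^{kT}v\|\cdot\max_M\|Y\|\ge2^kA\qquad\text{for all }k\ge0.
\]
In neither case can $v$ have a negative exponent.
\end{proof}

\section{Entropy expansiveness}\label{s.expansive}

We shall prove the following more general statement.

\begin{main}\label{m.B}
Let $\Lambda$ be a compact invariant set of $f\in\Diff^1(M)$ with a dominated splitting $E\oplus F$, where $E$ is uniformly contracted. Then $V$, $\cV$ and $\delta>0$ can be chosen so that the following holds. If $g\in\cV$ and $K\subset K_g$ is a compact $g$-invariant set with property $(*)$, then
\[
h_{top}(g,K\cap B_\infty(x,\delta))=0\qquad\text{for every }x\in M.
\]
\end{main}

\begin{proof}[Proof of Theorem~\ref{m.A}, assuming Theorem~\ref{m.B}]
Apply Theorem~\ref{m.B} to $f=\phi_1$ and $E^s\oplus F^{cu}$. Its conclusion survives shrinking $V$, $\cV$ and $\delta$. Choose an integer $T\ge1$ with $Ce^{\lambda T}>2$. By continuity of the splitting, we can shrink $V$ and $\cV$ so that $|\det Dg^T|_P|\ge2$ for all $g\in\cV$, $y\in K_g$ and planes $P\subset F_y$. Then choose a neighborhood $U$ of $\Lambda$, and reduce $\delta$, so that the $\delta$-neighborhood of $U$ lies in $V$.

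The flows whose time-one map $g$ belongs to $\cV$ form a $C^1$ neighborhood $\cU$ of $\phi_t$. For each of them $K_g$ has property $(*)$, by Lemma~\ref{l.exponents}. If the orbit of $x$ stays in $U$, then $B_\infty(x,\delta)\subset K_g$, so this ball has zero entropy.
\end{proof}

\subsection{Structure of the proof}
We code the points of a separated subset of the Bowen ball by the atoms of $\cP_r$ that they visit every $N$ steps, and read the code backward. Points of the ball differ in directions transverse to $E$, so at small scales $g^{-N}$ stretches their distances by at most a constant times $a_N$ (Lemma~\ref{l.stretch}). One backward step therefore adds at most $m\log a_N$, plus a constant, to the entropy of the code. If the point moves less than $r$, it adds only the constant (Lemma~\ref{l.step}). Averaging over the separated set produces an invariant measure $\nu$, to which property $(*)$ applies.

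The order of the choices matters:
\begin{enumerate}
\item the radius $\delta$ and the constants $Q,C_0$ are the same for all $g\in\cV$;
\item the measure $\nu$ depends on $g$, on the ball and on the separation scale $\varepsilon$;
\item the step $N$ is chosen after $\nu$, and the mesh $r$ is chosen last.
\end{enumerate}

\subsection{Cones and infinite Bowen balls}
Choose $\delta>0$, with $2\delta$ less than the injectivity radius of $M$, and shrink $\cV$ so that
\begin{equation}\label{e.linear}
\big\|\exp_{y_{-L}}^{-1}(z_{-L})-Dg^{-L}v\big\|\le\frac{\|v\|}{2Q},
\qquad v=\exp_y^{-1}(z),
\end{equation}
whenever $g\in\cV$ and $d(y,z)\le2\delta$. This is possible because $Df^{-L}$ is uniformly continuous and $Dg^{-L}$ is uniformly close to it. These are the $\cV$ and $\delta$ of Theorem~\ref{m.B}.

From now on fix $g\in\cV$. We say that $y,z\in K_g$ are \emph{backward close} if $d(y_{-n},z_{-n})\le2\delta$ for all $n\ge0$. Any two points of $K_g$ in the same ball $B_\infty(x,\delta)$ are backward close, and so are their $k$th iterates for every $k\in\ZZ$.

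The following standard cone argument replaces the inclusion of Bowen balls in fake leaves used in~\cite{LVY,PYY}.

\begin{lemma}\label{l.cone}
If $y,z$ are backward close, then $v=\exp_y^{-1}(z)$ satisfies $\|v^E\|\le\|v^F\|$.
\end{lemma}

\begin{proof}
Suppose that $\|v^E\|>\|v^F\|$. Put $w=\exp_{y_{-L}}^{-1}(z_{-L})$ and $b=\|Dg^{-L}v^E\|$. By~\eqref{e.L}, we have $\|v^E\|\le b/4$ and $\|Dg^{-L}v^F\|\le b/4$. By~\eqref{e.Q} and~\eqref{e.linear}, both components of $w-Dg^{-L}v$ have norm at most $\|v\|/2\le\|v^E\|\le b/4$. Therefore
\[
\|w^E\|\ge\tfrac34b\ge3\|v^E\|\qquad\text{and}\qquad\|w^F\|\le\tfrac12b<\|w^E\|.
\]
So the argument can be repeated for the pair $y_{-L},z_{-L}$. After $k$ steps the $E$-component has norm at least $3^k\|v^E\|$, whereas it is always at most $2Q\delta$. This is a contradiction.
\end{proof}

\begin{lemma}\label{l.stretch}
For every $N\ge1$ there is $r_N\in(0,1)$ such that, if $y,z$ are backward close and $d(y,z)\le r_N$, then
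\[
d(y_{-N},z_{-N})\le2Q\,a_N(y)\,d(y,z).
\]
\end{lemma}

\begin{proof}
Let $v=\exp_y^{-1}(z)$ and $w=\exp_{y_{-N}}^{-1}(z_{-N})$. As $g^{-N}$ is $C^1$, we can choose $r_N$ so that $\|w-Dg^{-N}v\|\le\|v\|$. Lemma~\ref{l.cone}, applied to $y_{-N},z_{-N}$, and~\eqref{e.Q} give
\[
\|w\|\le2\|w^F\|\le2\big(\|Dg^{-N}v^F\|+Q\|v\|\big)\le2Q\,a_N(y)\|v\|.\qedhere
\]
\end{proof}

\subsection{Points near and away from singularities}
For $N\ge1$ and $0<r\le r_N$, define
\[
W=\{y\in K_g:d(y_{-N},y)\ge r\},\qquad \omega_{N,r}=\mathbf 1_W\cdot\log a_N.
\]
The set $W$ is closed and contains no fixed point. Hence $\omega_{N,r}$ is non-negative and upper semi-continuous on $K_g$, and it vanishes on $\Fix(g)$. Put $C_1=\log\big(2C_0(2Q)^m\big)$, a constant independent of $N$ and $r$.

\begin{lemma}\label{l.step}
Let $y$ be uniformly distributed on a finite set $S\subset K_g$ of pairwise backward close points. Let $\xi$ and $\xi'$ be the atoms of $\cP_r$ containing $y$ and $y_{-N}$, respectively. Then
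\[
H(\xi'\mid\xi)\le C_1+m\,\EE\,\omega_{N,r}(y).
\]
\end{lemma}

\begin{proof}
Let $\iota=\mathbf 1_W(y)$. Then $H(\xi'\mid\xi)\le\log2+H(\xi'\mid\xi,\iota)$. Fix $y\in S$, and let $z\in S$ be any point with the same values of $\xi$ and $\iota$, so that $d(y,z)\le r$.
\begin{itemize}
\item If $\iota=0$, then $d(z_{-N},y)\le d(z_{-N},z)+d(z,y)\le2r$.
\item If $\iota=1$, then $d(z_{-N},y_{-N})\le2Q\,a_N(y)\,r$, by Lemma~\ref{l.stretch}.
\end{itemize}
In either case all these points $z_{-N}$ lie in one closed ball of radius $2Qe^{\omega_{N,r}(y)}r$. By~\eqref{e.partition}, they lie in at most $C_0(2Q)^me^{m\omega_{N,r}(y)}$ atoms. Since this holds for every $y\in S$, the lemma follows from~\eqref{e.shannon}.
\end{proof}

\subsection{Proof of Theorem~\ref{m.B}}
Let $B=K\cap B_\infty(x,\delta)$, which we may assume to be non-empty, and fix $\varepsilon>0$. For each $n$ take an $(n,\varepsilon)$-separated set $S_n\subset B$ of maximal size. We must show that
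\[
h:=\limsup_{n\to\infty}\frac1n\log\#S_n
\]
is zero. Let $\nu_n$ be the probability on $K$ defined by
\[
\int\varphi\,d\nu_n=\frac1{n\,\#S_n}\sum_{y\in S_n}\sum_{k=0}^{n-1}\varphi(y_k).
\]
Pass to a subsequence along which $\frac1n\log\#S_n\to h$ and $\nu_n$ converges in the weak-$*$ topology. The limit $\nu$ is a $g$-invariant probability on $K$.

Now fix $N\ge1$. Choose $r\le r_N$ so small that $d(y,z)\le r$ implies $d(y_i,z_i)<\varepsilon$ for all $|i|\le N$. For $n>N$, let $y$ be uniformly distributed on $S_n$, and let $\xi_k$ be the atom of $\cP_r$ containing $y_k$.

Take $0\le j<N$, and let $j,j+N,\dots,j+qN$ be the times in $[0,n)$ congruent to $j$ modulo $N$. Every time in $[0,n)$ is within $N$ of one of them. Since $S_n$ is separated, the word $(\xi_j,\xi_{j+N},\dots,\xi_{j+qN})$ determines $y$, so its entropy is $\log\#S_n$. The chain rule, started from the last letter, gives
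\[
\log\#S_n\le\log\#\cP_r+\sum_{i=1}^{q}H(\xi_{j+(i-1)N}\mid\xi_{j+iN}).
\]
Add these $N$ inequalities, and apply Lemma~\ref{l.step} to each of the sets $g^k(S_n)$:
\begin{align*}
N\log\#S_n&\le N\log\#\cP_r+\sum_{k=N}^{n-1}H(\xi_{k-N}\mid\xi_k)\\
&\le N\log\#\cP_r+nC_1+mn\int\omega_{N,r}\,d\nu_n.
\end{align*}
Divide by $nN$ and let $n\to\infty$ along the subsequence. As $\omega_{N,r}$ is upper semi-continuous and vanishes on $\Fix(g)$, we obtain
\[
h\le\frac{C_1}{N}+\frac mN\int\omega_{N,r}\,d\nu
\le\frac{C_1}{N}+m\int_{K\setminus\Fix(g)}\frac1N\log a_N\,d\nu.
\]
This holds for every $N$, with the same $\nu$ and $C_1$. The last integrand lies between $0$ and $\log(1+\max_M\|Dg^{-1}\|)$. By property $(*)$ and~\eqref{e.oseledets}, it tends to zero $\nu$-almost everywhere on $K\setminus\Fix(g)$. Letting $N\to\infty$, dominated convergence gives $h=0$. This proves Theorem~\ref{m.B}, and with it Theorem~\ref{m.A}.\qed

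\appendix
\section{On asymptotic sectional expansion}

Uniform sectional expansion served to carry property $(*)$ over to nearby orbits and nearby flows. For the flow restricted to $\Lambda$, much less is needed. The next statement covers asymptotically sectional hyperbolic sets in any dimension; compare~\cite{APRV} for three-dimensional attractors.

\begin{main}
Let $\Lambda$ be a compact invariant set of a $C^1$ flow $\phi_t$, with a dominated splitting $E\oplus F$ such that $E$ is uniformly contracted. Assume that
\[
\limsup_{t\to+\infty}|\det D\phi_t|_P|>0
\]
for every plane $P\subset F_y$ and every $y\in\Lambda$ whose forward orbit does not converge to a singularity. Then there is $\delta>0$ such that $h_{top}(\phi_1,\Lambda\cap B_\infty(x,\delta))=0$ for all $x\in\Lambda$.
\end{main}

\begin{proof}
Let $X$ generate the flow, and let $y\in\Lambda$ be recurrent and not fixed for $\phi_1$. The orbit of $y$ does not converge to a singularity. As in Lemma~\ref{l.exponents}, $X(y)$ lies in $F_y$ and its exponent is not negative. If some $v\in F_y$ independent of $X(y)$ had a negative exponent, the area spanned by $D\phi_tv$ and $X(\phi_t(y))$ would tend to zero, contrary to the assumption. So $\Lambda$ has property $(*)$, and Theorem~\ref{m.B} applies with $g=f=\phi_1$ and $K=\Lambda$.
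\end{proof}

\begin{thebibliography}{99}

\bibitem{ABS} V. S. Afraimovich, V. V. Bykov and L. P. Shilnikov, \emph{On the origin and structure of the Lorenz attractor}, Dokl. Akad. Nauk SSSR \textbf{234} (1977), 336--339.

\bibitem{APPV} V. Ara\'ujo, M. J. Pacifico, E. R. Pujals and M. Viana, \emph{Singular-hyperbolic attractors are chaotic}, Trans. Amer. Math. Soc. \textbf{361} (2009), 2431--2485.

\bibitem{APRV} A. Arbieto, M. Pineda, E. Rego and K. J. Vivas, \emph{Contributions to the theory of asymptotically sectional hyperbolic flows}, arXiv:2210.12038.

\bibitem{BB} J. Bahnm\"uller and T. Bogensch\"utz, \emph{A Margulis--Ruelle inequality for random dynamical systems}, Arch. Math. \textbf{64} (1995), 246--253.

\bibitem{BDV} C. Bonatti, L. J. D\'iaz and M. Viana, \emph{Dynamics beyond uniform hyperbolicity}, Encyclopaedia Math. Sci. 102, Springer, 2005.

\bibitem{B72} R. Bowen, \emph{Entropy-expansive maps}, Trans. Amer. Math. Soc. \textbf{164} (1972), 323--331.

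\bibitem{BCF} J. Buzzi, S. Crovisier and T. Fisher, \emph{Entropy of $C^1$ diffeomorphisms without a dominated splitting}, arXiv:1606.01765.

\bibitem{CLY} Y. Cao, G. Liao and Z. You, \emph{Upper bounds on measure theoretic tail entropy for dominated splittings}, arXiv:1901.01694.

\bibitem{GW79} J. Guckenheimer and R. F. Williams, \emph{Structural stability of Lorenz attractors}, Publ. Math. IH\'ES \textbf{50} (1979), 59--72.

\bibitem{LW} F. Ledrappier and P. Walters, \emph{A relativised variational principle for continuous transformations}, J. London Math. Soc. (2) \textbf{16} (1977), 568--576.

\bibitem{LGW} M. Li, S. Gan and L. Wen, \emph{Robustly transitive singular sets via approach of an extended linear Poincar\'e flow}, Discrete Contin. Dyn. Syst. \textbf{13} (2005), 239--269.

\bibitem{LTTY} G. Liao, H. Tao, Y. Tong and J. Yang, \emph{Continuity properties of partial entropy}, arXiv:2605.13273.

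\bibitem{LVY} G. Liao, M. Viana and J. Yang, \emph{The entropy conjecture for diffeomorphisms away from tangencies}, J. Eur. Math. Soc. \textbf{15} (2013), 2043--2060.

\bibitem{Lo63} E. N. Lorenz, \emph{Deterministic nonperiodic flow}, J. Atmospheric Sci. \textbf{20} (1963), 130--141.

\bibitem{MM} R. Metzger and C. A. Morales, \emph{Sectional-hyperbolic systems}, Ergodic Theory Dynam. Systems \textbf{28} (2008), 1587--1597.

\bibitem{Mi} M. Misiurewicz, \emph{A short proof of the variational principle for a $\ZZ_+^N$ action on a compact space}, Ast\'erisque \textbf{40} (1976), 147--157.

\bibitem{MPP99} C. A. Morales, M. J. Pacifico and E. R. Pujals, \emph{Singular hyperbolic systems}, Proc. Amer. Math. Soc. \textbf{127} (1999), 3393--3401.

\bibitem{Os} V. I. Oseledets, \emph{A multiplicative ergodic theorem. Lyapunov characteristic numbers for dynamical systems}, Trans. Moscow Math. Soc. \textbf{19} (1968), 197--231.

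\bibitem{PYY} M. J. Pacifico, F. Yang and J. Yang, \emph{Entropy theory for sectional hyperbolic flows}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{38} (2021), 1001--1030; arXiv:1901.07436.

\bibitem{PYY25} M. J. Pacifico, F. Yang and J. Yang, \emph{An ergodic spectral decomposition theorem for singular star flows}, arXiv:2506.19989.

\bibitem{PYYZ} M. J. Pacifico, F. Yang, J. Yang and R. Zheng, \emph{Komuro expansivity and periodic orbit growth for multi-singular hyperbolic flows}, arXiv:2608.02186.

\bibitem{Ru} D. Ruelle, \emph{An inequality for the entropy of differentiable maps}, Bol. Soc. Brasil. Mat. \textbf{9} (1978), 83--87.

\bibitem{T99} W. Tucker, \emph{The Lorenz attractor exists}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{328} (1999), 1197--1202.

\bibitem{W} P. Walters, \emph{An introduction to ergodic theory}, Grad. Texts in Math. 79, Springer, 1982.

\bibitem{YC} D. Yang and Y. Cao, \emph{On Pesin's entropy formula for dominated splittings without mixed behavior}, arXiv:1512.08541.

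\bibitem{Y14} J. Yang, \emph{Topological entropy of Lorenz-like flows}, arXiv:1412.1207.

\end{thebibliography}

\end{document}
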